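\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Exact Local Tur\'an Number of Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-graph has the $(q,p)$-property if any $q$ of its vertices include a complete set of $p$ vertices. We prove that there is an absolute constant $C$ such that, for all $r\ge3$, $p\ge Cr^2\log r$, $k\ge1$ and $n$ with $\lfloor n/k\rfloor\ge rp/(r-1)$, the disjoint union of $k$ complete $r$-graphs of nearly equal order is the unique $n$-vertex $r$-graph with the $(kp+1,p+1)$-property and the fewest edges. The bound on $p$ does not involve $k$, and its exponent is best possible: for every $k\ge2$, the statement fails even asymptotically when $r-1\le p\le r^2/(100\log r)$. Thus the formula conjectured by Frankl, Huang and R\"odl, and recently proved by K\"uhn for large $p$, has threshold $p=r^{2+o(1)}$, uniformly in $k$. The proof gives a sharp Caro--Wei type bound for the largest $K^{(r)}_{p+1}$-free set in an $r$-graph of given average degree.
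\end{abstract}

\medskip\noindent\textbf{Keywords:} hypergraph Tur\'an number; local Tur\'an problem; Caro--Wei bound; extremal configuration.

\section{Introduction}\label{sec:introduction}

An $r$-graph $G$ consists of a finite vertex set $V(G)$ and a family $E(G)$ of $r$-subsets of $V(G)$, called edges; we put $e(G)=|E(G)|$. A set of vertices is complete if all of its $r$-subsets are edges, and $K^{(r)}_m$ is the complete $r$-graph of order $m$. We say that $G$ has the $(q,p)$-property if every $q$-subset of $V(G)$ contains a complete $p$-set. The local Tur\'an number $T_r(n,q,p)$ is the least number of edges in an $n$-vertex $r$-graph with this property. By averaging, $T_r(n,q,p)/\binom nr$ is nondecreasing in $n$, so we may define the local Tur\'an density
\[
 t_r(q,p)=\lim_{n\to\infty}\frac{T_r(n,q,p)}{\binom nr}.
\]
Let $\alpha_p(G)$ be the largest size of a vertex set containing no complete $(p+1)$-set. The $(q+1,p+1)$-property says precisely that $\alpha_p(G)\le q$. All logarithms are natural.

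Let $G_r(n,k)$ be the disjoint union of $k$ complete $r$-graphs whose orders sum to $n$ and differ by at most one, and let $g_r(n,k)$ be its number of edges. By the pigeonhole principle, $G_r(n,k)$ has the $(kp+1,p+1)$-property for every $p\ge r-1$. Hence
\begin{equation}\label{eq:trivial}
 T_r(n,kp+1,p+1)\le g_r(n,k)\qquad\text{and}\qquad t_r(kp+1,p+1)\le k^{1-r}.
\end{equation}
For $r=2$ and $p=1$, Tur\'an's theorem~\cite{Turan} states that $G_2(n,k)$ is the unique optimal graph. More generally, the case $p=r-1$ is Tur\'an's problem for complete $r$-graphs. Tur\'an conjectured that the second bound in~\eqref{eq:trivial} is tight for $r=3$ and $p=2$, whereas Sidorenko showed that $t_4(7,4)<1/8$; see~\cite{Sidorenko} and~\cite[Section~4]{FranklHuangRodl}. When $p=r-1$ and $k$ is large, the lower bound of de Caen~\cite{deCaen} is smaller than $k^{1-r}$ by a factor of about $(r-1)^{r-1}/(r-1)!$.

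More is known for larger $p$. Frankl~\cite{Frankl} proved that $t_3(2p+1,p+1)$ tends to $1/4$. Frankl, Huang and R\"odl~\cite{FranklHuangRodl} proved that $t_r(kp+1,p+1)\to k^{1-r}$ when $r$ and $k$ are fixed and $p\to\infty$. They also showed that $t_3(2p+1,p+1)=1/4$ for all $p\ge3$. For $p=3$ this rests on the Tur\'an density of the $3$-graph $F^-_{4,3}$, found by Mubayi and R\"odl~\cite{MubayiRodl}. Fang~\cite{Fang} determined the exact Tur\'an number of $F^-_{4,3}$, and his theorem implies that $T_3(n,7,4)=g_3(n,2)$ for every $n\ge8$. Nonintegral values of $k$ were studied by Fang, Gao, Ma and Song~\cite{FangGaoMaSong}. The following conjecture appears in~\cite[Conjecture~4.1]{FranklHuangRodl}.

\begin{conjecture}[Frankl--Huang--R\"odl]\label{conj:FHR}
For every $r\ge2$ and all sufficiently large $p$, we have $t_r(2p+1,p+1)=2^{1-r}$.
\end{conjecture}

The work closest to ours is that of K\"uhn~\cite{Kuhn}, who recently proved this conjecture. For given $r$ and $k$, and with the remaining parameters large, he showed that $G_r(n,k)$ is the unique extremal configuration, and he also obtained a stability theorem.

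In Tur\'an's theorem and in Tur\'an's problem, however, the clique size is fixed and $k$ is arbitrary. It is therefore natural to ask whether one value of $p$ works for all $k$, and how small it can be. To our knowledge, no such value was known for any $r\ge3$. Our main theorem provides one that is nearly quadratic in $r$, and it needs no asymptotic assumption on $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\ge3$, $p\ge Cr^2\log r$, $k\ge1$ and $\lfloor n/k\rfloor\ge rp/(r-1)$. If an $n$-vertex $r$-graph $G$ has the $(kp+1,p+1)$-property, then $e(G)\ge g_r(n,k)$, with equality if and only if $G\cong G_r(n,k)$.
\end{theorem}

The range of $n$ is essentially best possible. Suppose that $n=km$, that $p<m<rp/(r-1)-1$, and that $m+1-p$ divides $k$. Then $k(m-p)/(m+1-p)$ disjoint copies of $K^{(r)}_{m+1}$, together with isolated vertices, have the $(kp+1,p+1)$-property and fewer than $g_r(n,k)$ edges.

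The same proof yields a sharp bound in terms of the average degree. For graphs, bounds of this kind are due to Caro~\cite{Caro} and Wei~\cite{Wei} when $p=1$, and follow from the work of Alon, Kahn and Seymour~\cite{AlonKahnSeymour} in general. Caro and Tuza~\cite{CaroTuza} extended the Caro--Wei bound to independent sets in hypergraphs, but their bound is not tight for unions of large cliques.

\begin{theorem}\label{thm:degree}
Let $r\ge3$ and $p\ge Cr^2\log r$, and let $m\ge rp/(r-1)$ be an integer. If an $n$-vertex $r$-graph $G$ has average degree at most $\binom{m-1}{r-1}$, then $\alpha_p(G)\ge pn/m$. Equality holds if and only if $G$ is a disjoint union of copies of $K^{(r)}_m$.
\end{theorem}

The exponent $2$ in these theorems cannot be lowered, even for $k=2$.

\begin{theorem}\label{thm:lower}
If $r\ge3$, $k\ge2$ and $r-1\le p\le r^2/(100\log r)$, then $t_r(kp+1,p+1)<k^{1-r}$.
\end{theorem}

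Let $p_0(r,k)$ be the least integer $p_0\ge r-1$ such that $t_r(kp+1,p+1)=k^{1-r}$ for all $p\ge p_0$. Conjecture~\ref{conj:FHR} asserts that $p_0(r,2)$ is finite.

\begin{corollary}\label{cor:threshold}
For all $r\ge3$ and $k\ge2$,
\[
 \frac{r^2}{100\log r}<p_0(r,k)\le\lceil Cr^2\log r\rceil.
\]
Moreover, for every fixed $p\ge Cr^2\log r$, we have $t_r(q+1,p+1)=(1+o(1))(p/q)^{r-1}$ as $q\to\infty$.
\end{corollary}

\begin{proof}
The bounds on $p_0(r,k)$ are given by Theorems~\ref{thm:lower} and~\ref{thm:main}. For the last assertion, put $k=\lfloor q/p\rfloor$. Since $t_r(q+1,p+1)$ is nonincreasing in $q$, Theorem~\ref{thm:main} places it between $(k+1)^{1-r}$ and $k^{1-r}$.
\end{proof}

\medskip\noindent\textit{Outline of the proofs.} As in the standard probabilistic proof of the Caro--Wei bound~\cite{AlonSpencer}, we order the vertices at random. We keep a vertex if its link has no complete $p$-set among the earlier vertices. The main task is to show that, for a given degree, a complete link minimizes the probability of being kept. In any link for which this probability is at most the claimed bound, we find a nearly complete core by removing vertices that rarely lie in large cliques of a random sample. Each edge missing from the core then raises the probability by more than is required, while edges leaving the core have a negligible effect. For Theorem~\ref{thm:lower}, we take a union of random cliques, each on slightly fewer than half of the vertices.

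\medskip\noindent\textit{Organisation.} Section~\ref{sec:prelim} collects the probabilistic tools and analyses the core of a link. Section~\ref{sec:proof} derives the sharp inequality for links and proves Theorems~\ref{thm:main} and~\ref{thm:degree}. The construction for Theorem~\ref{thm:lower} is given in Section~\ref{sec:construction}.

\section{Preliminaries and local lemmas}\label{sec:prelim}

In this section and the next, put $s=r-1\ge2$. Fix a sufficiently small absolute constant $c>0$, and let
\[
 \eps=\frac cs,\qquad \delta=c\eps=\frac{c^2}{s}.
\]
All constants implied by $O(\cdot)$ are absolute and independent of $c$ and $C$. In particular, any quantity that is $O(\delta)$ is at most $\eps$. We choose $C$ so large in terms of $c$ that every $p\ge Cr^2\log r$ satisfies
\begin{equation}\label{eq:p-large}
 s\le\delta p\qquad\text{and}\qquad\delta^2p\ge100\log p.
\end{equation}
The first inequality gives the following estimate, which we use without further comment:
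\[
 (1-s\delta)\frac{a^j}{j!}\le\binom aj\le\frac{a^j}{j!}
 \qquad\text{for }1\le j\le s\text{ and }a\ge p/2.
\]

Given a finite set $V$, assign to its elements independent labels $U_v$, uniform in $[0,1]$. For $0\le\theta\le1$, let $R_\theta=\{v:U_v\le\theta\}$. A nonempty family of subsets of $V$ is hereditary if it is closed under taking subsets.

\begin{lemma}\label{lem:tools}
Let $\cD$ be a hereditary family. Let $Z(\theta)$ be the largest size of a member of $\cD$ contained in $R_\theta$, and let $\mu(\theta)=\EE Z(\theta)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let $p/2\le b\le2p$. If $\mu(\theta)\le b$, then $\Pr(Z(\theta)\ge b+\delta p)\le p^{-10}$. If $\mu(\theta)\ge b$, then $\Pr(Z(\theta)\le b-\delta p)\le p^{-10}$.
\item If $0<\theta\le\theta'\le1$, then $\mu(\theta)\le\mu(\theta')\le(\theta'/\theta)\mu(\theta)$.
\item If $\cD$ has $e_j$ members of size $j$, then for every integer $h\ge j$,
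\[
 \binom hj\Pr(Z(\theta)\ge h)\le e_j\theta^j\Pr(Z(\theta)\ge h-j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $Z=Z(\theta)$ is a configuration function of the independent events $v\in R_\theta$. Deleting an element of $R_\theta$ lowers it by at most one, and at most $Z$ elements have this effect. For such a function with mean $\mu$, the inequality of Boucheron, Lugosi and Massart~\cite{BoucheronLugosiMassart} gives, for $a>0$,
\begin{equation}\label{eq:BLM}
 \Pr(Z\ge\mu+a)\le e^{-a^2/(2\mu+a)},\qquad
 \Pr(Z\le\mu-a)\le e^{-a^2/(2\mu)}.
\end{equation}
In both cases of (i), the resulting bound is at most $e^{-\delta^2p/5}$. Thus (i) follows from~\eqref{eq:p-large}.

For (ii), note that $R_\theta$ arises from $R_{\theta'}$ by retaining each element with probability $\theta/\theta'$, and follow a largest member of $\cD$ in $R_{\theta'}$.

For (iii), count the $j$-sets $X\in\cD$ such that $X\subseteq R_\theta$ and $R_\theta\setminus X$ contains a member of $\cD$ of size $h-j$. If $Z\ge h$, there are at least $\binom hj$ of them. For fixed $X$ the two conditions are independent, so the expected count is at most $e_j\theta^j\Pr(Z\ge h-j)$.
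\end{proof}

Taking $\cD$ to be the power set of a set $A$, we may also apply (i) and~\eqref{eq:BLM} to $|R_\theta\cap A|$.

Now let $L$ be an $s$-graph on $V$. Let $\tau$ be the least $\theta$ such that $R_\theta$ contains a complete $p$-set of $L$, with $\tau=1$ if $L$ has no such set. Define
\[
 f(L)=\EE\tau.
\]
Isolated vertices do not affect $f(L)$, and $f(K^{(s)}_j)=p/(j+1)$ for $j\ge p$.

For $A\subseteq V$, we write $Z_A$ and $\mu_A$ for the quantities in Lemma~\ref{lem:tools} associated with the family of complete subsets of $A$. For $u\in A$, we write $Z_{A,u}$ and $\mu_{A,u}$ for those associated with
\[
 \{X\subseteq A\setminus\{u\}:X\cup\{u\}\text{ is complete}\}.
\]
The number of $(s-1)$-sets in this family is the degree of $u$ in the induced $s$-graph $L[A]$. Also, $Z_{A,u}$ is independent of $U_u$.

For the rest of this section, assume that
\begin{equation}\label{eq:x}
 e(L)=\frac{x^s}{s!}\qquad\text{for a real number }x\ge(1+10\eps)p.
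\end{equation}
Set
\[
 \theta_0=\frac px,\qquad \theta_1=(1+5\eps)\theta_0<1,\qquad
 \lambda=\frac{p\,(s-1)!}{x^{s+1}}.
\]
Starting from $A=V$, repeatedly remove a vertex $u\in A$ with $\mu_{A,u}(\theta_1)<(1-\eps)p$, until no such vertex remains. From now on $A$ denotes the final set, which we call the core. Let $y=|A|$. Let $\cM$ be the family of $s$-subsets of $A$ that are not edges, and let $\cB$ be the family of edges not contained in $A$. Thus
\[
 e(L)=\binom ys-|\cM|+|\cB|.
\]

We first bound the chance that a large clique leaves the core.

\begin{lemma}\label{lem:outside}
Let $h\ge(1-5\delta)p$ be an integer, and let $\theta=z\theta_0\le1$. The probability that $R_\theta$ contains a complete $h$-set not contained in $A$ is at most $2\lambda x|\cB|z^s$. If $\theta\le\theta_1$, it is at most $4\lambda x|\cB|p^{-10}$.
\end{lemma}

\begin{proof}
For $u\notin A$, let $A_u$ be the current set just before $u$ is removed, and let $b_u$ be the degree of $u$ in $L[A_u]$. Then $\sum_{u\notin A}b_u=|\cB|$. Suppose that $R_\theta$ contains a complete $h$-set not contained in $A$, and let $u$ be its first removed vertex. Then $u\in R_\theta$ and $Z_{A_u,u}(\theta)\ge h-1$. By Lemma~\ref{lem:tools}(iii), for a given $u$ this has probability at most
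\[
 \frac{b_u\theta^s}{\binom{h-1}{s-1}}\Pr\bigl(Z_{A_u,u}(\theta)\ge h-s\bigr)
 \le2\lambda xb_uz^s\Pr\bigl(Z_{A_u,u}(\theta)\ge h-s\bigr).
\]
Here we used $\binom{h-1}{s-1}\ge\frac12p^{s-1}/(s-1)!$. Summing over $u$ gives the first bound.

If $\theta\le\theta_1$, then $z^s\le e^{5c}\le2$ and $\mu_{A_u,u}(\theta)<(1-\eps)p$. Since $h-s\ge(1-6\delta)p\ge(1-\eps+\delta)p$, Lemma~\ref{lem:tools}(i) bounds the last probability by $p^{-10}$.
\end{proof}

The next lemma shows that if $f(L)$ is small, then the core is nearly complete and contains nearly all edges.

\begin{lemma}\label{lem:core}
Suppose that $f(L)\le\theta_0$. Then the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item We have $\mu_A(\theta_0)\ge(1-6\delta)p$, and $\mu_{A,u}(\theta_0)\ge(1-6\eps)p$ for every $u\in A$.
\item We have $e(L[A])\ge(1-O(s\delta))e(L)$.
\item We have $(1-6\delta)x\le y\le(1+O(\delta))x$.
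\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\mu_V(\theta_0)\ge(1-4\delta)p$. Otherwise Lemma~\ref{lem:tools}(ii) gives $\mu_V((1+2\delta)\theta_0)\le(1-2\delta)p$. Then $\Pr(\tau\le(1+2\delta)\theta_0)\le p^{-10}$ by Lemma~\ref{lem:tools}(i), and hence
\[
 f(L)\ge(1-p^{-10})(1+2\delta)\theta_0>\theta_0,
\]
a contradiction.

Put $h=\lceil(1-5\delta)p\rceil$ and $W=R_{\theta_0}\cap A$. By the claim, $R_{\theta_0}$ contains a complete $h$-set with probability at least $1-p^{-10}$. Since $\lambda x|\cB|\le\lambda xe(L)=p/s$, Lemma~\ref{lem:outside} shows that
\begin{equation}\label{eq:clique-in-W}
 \Pr(W\text{ contains a complete $h$-set})\ge1-3p^{-9}.
\end{equation}
This implies $\mu_A(\theta_0)\ge(1-6\delta)p$. Every $u\in A$ satisfies $\mu_{A,u}(\theta_1)\ge(1-\eps)p$, so the rest of (i) follows from Lemma~\ref{lem:tools}(ii). Next,~\eqref{eq:clique-in-W} gives
\[
 \theta_0^se(L[A])=\EE e(L[W])\ge(1-3p^{-9})\binom hs\ge(1-O(s\delta))\frac{p^s}{s!}.
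\]
As $\theta_0^se(L)=p^s/s!$, this proves (ii). The lower bound in (iii) holds because $\theta_0y\ge\mu_A(\theta_0)$.

It remains to bound $y$ from above. For $u\in A$, part (i) and Lemma~\ref{lem:tools}(i) give
\begin{equation}\label{eq:rich}
 \Pr\bigl(Z_{A,u}(\theta_0)<(1-7\eps)p\bigr)\le p^{-10}.
\end{equation}
By Lemma~\ref{lem:tools}(iii), the degree of $u$ is therefore at least $(1-O(c))x^{s-1}/(s-1)!$. The degrees sum to at most $x^s/(s-1)!$, so $y\le3x/2$.

We now choose an outcome with the following four properties, where $K$ is a suitable absolute constant.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $W$ contains a complete $h$-set $Q$.
\item At most $Ks\delta\,p^s/s!$ edges of $L[W]$ are not contained in $Q$.
\item Every $u\in W$ lies in a complete set $Q_u\subseteq W$ with $|Q_u|\ge(1-7\eps)p$.
\item $|W|\ge\theta_0y-\delta p$.
\end{enumerate}
Such an outcome exists. Property (a) fails with probability at most $3p^{-9}$. The variable that equals $e(L[W])-\binom hs$ when (a) holds, and zero otherwise, is nonnegative. Its mean is at most $p^s/s!-(1-3p^{-9})\binom hs=O(s\delta)p^s/s!$. By Markov's inequality, the probability that (a) holds and (b) fails is at most $1/2$ when $K$ is large enough. By~\eqref{eq:rich}, property (c) fails with probability at most $\theta_0yp^{-10}\le2p^{-9}$. Finally, (d) fails with probability at most $p^{-10}$.

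Let $u\in W\setminus Q$. By (b) and (c),
\[
 \binom{|Q_u\cap Q|}{s}\ge\binom{|Q_u|}{s}-Ks\delta\frac{p^s}{s!}\ge(1-O(c))\frac{p^s}{s!}.
\]
Thus $|Q_u\cap Q|^s\ge(1-O(c))p^s$, which implies $\binom{|Q_u\cap Q|}{s-1}\ge\frac12p^{s-1}/(s-1)!$. So at least $\frac12p^{s-1}/(s-1)!$ edges consist of $u$ and $s-1$ vertices of $Q$. Different vertices $u$ give different edges, and (b) yields $|W\setminus Q|\le2K\delta p$. By (d), we conclude that $\theta_0y\le(1+O(\delta))p$.
\end{proof}

We can now measure the delay caused by the missing edges of the core.

\begin{lemma}\label{lem:missing}
Suppose that $f(L)\le\theta_0$. There is a random variable $\tau^*\in[0,1]$, determined by the labels, such that
\[
 \EE\tau^*\ge\frac p{y+1}+4\lambda|\cM|
\]
and, for every $\theta<\tau^*$, the set $R_\theta\cap A$ has at most $(1+\eps)p$ vertices and contains no complete $p$-set.
\end{lemma}

\begin{proof}
By~\eqref{eq:x} and Lemma~\ref{lem:core}(iii), we have $y\ge(1+\eps)p$. Order $A$ by increasing label and let $P$ consist of the first $p$ vertices. Let $d$ be the least number of vertices whose removal makes $P$ complete, and put $N=p+\min\{d,\lfloor\eps p\rfloor\}$. Let $\tau^*$ be the $N$th smallest label in $A$.

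If $N>p$, a complete set among the first $N-1$ vertices has size at most $(p-d)+(N-1-p)<p$. The same conclusion is trivial if $N=p$. This proves the last assertion. Since $N$ depends only on the relative order of the labels, which is independent of their order statistics,
\begin{equation}\label{eq:order-statistic}
 \EE\tau^*=\frac{\EE N}{y+1}.
\end{equation}

Call a $p$-subset of $A$ good if it contains a complete set of size at least $(1-\eps)p$ and each of its vertices lies in a complete subset of it with at least $(1-8\eps)p$ other vertices. We claim that, for every $s$-set $X\subseteq A$,
\begin{equation}\label{eq:good}
 \Pr(P\text{ is good}\mid X\subseteq P)\ge\tfrac12.
\end{equation}
Conditionally on $X\subseteq P$, the set $P$ has the same distribution as the set $P'$ formed by $X$ and the first $p-s$ vertices of $A\setminus X$. Put $\theta_2=\min\{\theta_0,(1-2\delta)p/y\}$. Lemma~\ref{lem:core}(iii) gives $\theta_2=(1-O(\delta))\theta_0$ and $(1+4\eps)p\le\theta_1y\le2p$. With probability at least $1-2p^{-10}$, we have $|R_{\theta_2}\cap A|\le p-s$ and $|R_{\theta_1}\cap A|\ge p$, and therefore
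\[
 R_{\theta_2}\cap A\subseteq P'\subseteq X\cup(R_{\theta_1}\cap A).
\]
By Lemmas~\ref{lem:core}(i) and~\ref{lem:tools}(ii), we have $\mu_A(\theta_2)\ge(1-O(\delta))p$ and $\mu_{A,u}(\theta_2)\ge(1-7\eps)p$ for every $u\in A$. Thus $Z_A(\theta_2)\ge(1-\eps)p$ with probability at least $1-p^{-10}$. Moreover, the expected number of vertices $u\in X\cup(R_{\theta_1}\cap A)$ with $Z_{A,u}(\theta_2)<(1-8\eps)p$ is at most $(s+2p)p^{-10}$. Hence $P'$ is good with probability at least $1/2$, proving~\eqref{eq:good}.

Let $\cM[P]$ consist of the members of $\cM$ contained in $P$. Suppose that $P$ is good. Then $N=p+d$, and each vertex of $P$ lies in at most
\[
 \binom{p-1}{s-1}-\binom{\lceil(1-8\eps)p\rceil}{s-1}\le O(c)\binom{p-1}{s-1}\le\frac1{16}\binom{p-1}{s-1}
\]
members of $\cM[P]$. Some $d$ vertices meet all these members, so $N-p\ge16|\cM[P]|/\binom{p-1}{s-1}$. Since $N\ge p$ always, summing~\eqref{eq:good} over $X\in\cM$ gives
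\[
 \EE N-p\ge\frac{16}{\binom{p-1}{s-1}}\cdot\frac{|\cM|}{2}\cdot\frac{\binom ps}{\binom ys}=\frac{8p|\cM|}{s\binom ys}.
\]
Finally, $s(y+1)\binom ys\le2x^{s+1}/(s-1)!$ by Lemma~\ref{lem:core}(iii). The result follows from~\eqref{eq:order-statistic}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For an integer $m\ge p$, let $\ell_m$ be the affine function with
\[
 \ell_m\left(\binom{m-1}s\right)=\frac pm,\qquad
 \ell_m\left(\binom ms\right)=\frac p{m+1}.
\]
Its slope is $-\lambda_m$, where
\[
 \lambda_m=\frac{p}{m(m+1)\binom{m-1}{s-1}}.
\]
Let $\ell$ be the function on $[\binom{p-1}s,\infty)$ that agrees with $\ell_m$ on $[\binom{m-1}s,\binom ms]$ for each $m\ge p$. The numbers $\lambda_m$ are strictly decreasing, so $\ell$ is convex. In particular, $\ell\ge\ell_m$ on the domain of $\ell$, with equality only on $[\binom{m-1}s,\binom ms]$.

We say that an $s$-graph is a clique of order $j$ if it consists of $K^{(s)}_j$ and isolated vertices. The following lemma is the central step.

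\begin{lemma}\label{lem:engine}
Let $L$ be an $s$-graph satisfying~\eqref{eq:x}. Then $f(L)\ge\ell(e(L))$, with equality if and only if $L$ is a clique.
\end{lemma}

\begin{proof}
Equality is clear for cliques. It therefore suffices to assume that $f(L)\le\ell(e(L))$ and to prove that $L$ is a clique. If $\binom{m-1}s\le e(L)<\binom ms$, then $m\ge x$ and $\ell(e(L))\le p/m\le\theta_0$. Thus $f(L)\le\theta_0$, and Lemmas~\ref{lem:core} and~\ref{lem:missing} apply.

Let $\sigma$ be the least $\theta$ such that $R_\theta$ contains a complete $p$-set not contained in $A$, with $\sigma=1$ if there is no such set. Then $\tau\ge\min\{\tau^*,\sigma\}$, so
\begin{equation}\label{eq:loss}
 f(L)\ge\EE\tau^*-\int_0^1\Pr(\sigma\le\theta<\tau^*)\,d\theta.
\end{equation}
By Lemma~\ref{lem:outside}, the range $\theta\le\theta_1$ contributes at most $4\lambda x|\cB|p^{-10}\theta_1\le8p^{-9}\lambda|\cB|$ to the integral.

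Now let $\theta=z\theta_0<1$ with $z\ge1+5\eps$. The event $\sigma\le\theta$ is increasing in $R_\theta$. The event $\theta<\tau^*$ implies the decreasing event $|R_\theta\cap A|\le(1+\eps)p$. By Harris's inequality~\cite{Harris}, an increasing and a decreasing event in a product space are negatively correlated. Hence Lemma~\ref{lem:outside} gives
\[
 \Pr(\sigma\le\theta<\tau^*)\le2\lambda x|\cB|z^s\Pr\bigl(|R_\theta\cap A|\le(1+\eps)p\bigr).
\]
The mean of $|R_\theta\cap A|$ lies between $(1-6\delta)zp$ and $2zp$, so it exceeds $(1+\eps)p$ by at least $(z-1)p/2$. Since $(z-1)/z\ge4\eps$, it follows from~\eqref{eq:BLM} that the last probability is at most
\[
 \exp\left(-\frac{(z-1)^2p}{16z}\right)\le e^{-\eps p(z-1)/4}.
\]
Also, $z^s\le e^{s(z-1)}\le e^{\eps p(z-1)/8}$. By~\eqref{eq:p-large}, the range $\theta>\theta_1$ thus contributes at most
\[
 2\lambda x|\cB|\theta_0\int_{1+5\eps}^\infty e^{-\eps p(z-1)/8}\,dz\le2p^{-9}\lambda|\cB|.
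\]
Combining these bounds with~\eqref{eq:loss} and Lemma~\ref{lem:missing}, we obtain
\begin{equation}\label{eq:f-lower}
 f(L)\ge\frac p{y+1}+4\lambda|\cM|-\frac\lambda4|\cB|.
\end{equation}

By Lemma~\ref{lem:core}, each of $\binom ys$, $e(L[A])$ and $e(L)$ equals $(1+O(s\delta))x^s/s!$. By~\eqref{eq:x}, all three lie in the domain of $\ell$. Between them, $\ell$ is made up of pieces $\ell_m$ with $m=(1+O(\delta))x$, and for these we have $\lambda/2\le\lambda_m\le2\lambda$. Moving first from $\binom ys$ down to $e(L[A])$, and then up to $e(L)$, we find that
\begin{equation}\label{eq:l-upper}
 \ell(e(L))\le\frac p{y+1}+2\lambda|\cM|-\frac\lambda2|\cB|.
\end{equation}
Since $f(L)\le\ell(e(L))$, inequalities~\eqref{eq:f-lower} and~\eqref{eq:l-upper} force $\cM=\cB=\varnothing$. Hence $L$ is a clique.
\end{proof}

To cover every possible degree, we must also treat links that are too small for~\eqref{eq:x}.

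\begin{lemma}\label{lem:all-links}
Let $m\ge(1+1/s)p$ be an integer. Every $s$-graph $L$ satisfies $f(L)\ge\ell_m(e(L))$, with equality if and only if $L$ is a clique of order $m-1$ or $m$.
\end{lemma}

\begin{proof}
Cliques of order $m-1$ or $m$ give equality. Write $e(L)=x^s/s!$. If $x\ge(1+10\eps)p$, the assertion follows from Lemma~\ref{lem:engine} and the convexity of $\ell$. We show that the inequality is strict when $x<(1+10\eps)p$.

Suppose that $\mu_V(\theta)\ge(1-2\delta)p$. Then $Z_V(\theta)\ge(1-3\delta)p$ with probability at least $1-p^{-10}$, so Lemma~\ref{lem:tools}(iii) gives $\theta^se(L)\ge(1-O(s\delta))p^s/s!$. Hence $\theta x\ge(1-O(\delta))p$, and so $\theta\ge1-11\eps$. Consequently, for $\theta<1-11\eps$ we have $\mu_V(\theta)<(1-2\delta)p$ and $\Pr(Z_V(\theta)\ge p-s)\le p^{-10}$. Another application of Lemma~\ref{lem:tools}(iii) yields
\begin{equation}\label{eq:small}
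 1-f(L)=\int_0^1\Pr(Z_V(\theta)\ge p)\,d\theta
 \le\frac{e(L)}{\binom ps}(11\eps+p^{-10})\le12\eps\frac{e(L)}{\binom ps}.
\end{equation}

Let $j=\lceil(1+1/s)p\rceil$. Then $e(L)<\binom js\le4\binom ps$. Moreover,
\[
 \ell_m(0)=\frac pm\left(1+\frac{m-s}{s(m+1)}\right)<1,\qquad
 \ell_m\left(\binom js\right)\le\frac p{j+1}\le1-\frac1{s+1}.
\]
As $\ell_m$ is affine, it follows that
\[
 \ell_m(e(L))<1-\frac{e(L)}{4(s+1)\binom ps}\le1-12\eps\frac{e(L)}{\binom ps}.
\]
By~\eqref{eq:small}, the right-hand side is at most $f(L)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:degree}]
Let $G$ be an $n$-vertex $r$-graph, and let $m\ge rp/(r-1)=(1+1/s)p$ be an integer. For $v\in V(G)$, let $L_v$ be the link of $v$. This is the $s$-graph on $V(G)\setminus\{v\}$ whose edges are the sets $X$ with $X\cup\{v\}\in E(G)$.

Label $V(G)$ at random as before. Let $S$ be the set of vertices $v$ for which $L_v$ has no complete $p$-set with all labels smaller than $U_v$. In any complete $(p+1)$-set of $G$, the vertex with the largest label lies outside $S$. Hence $|S|\le\alpha_p(G)$. Since $\Pr(v\in S)=f(L_v)$, Lemma~\ref{lem:all-links} gives
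\begin{equation}\label{eq:caro-wei}
 \alpha_p(G)\ge\sum_vf(L_v)\ge\sum_v\ell_m(e(L_v))=n\,\ell_m\left(\frac{r\,e(G)}n\right).
\end{equation}

Suppose that equality holds throughout~\eqref{eq:caro-wei}. Then every link is a clique of order $m-1$ or $m$. Let $C_v$ consist of $v$ and the nonisolated vertices of $L_v$, and let $u\in C_v\setminus\{v\}$. Because $r\ge3$, each $w\in C_v$ lies in an edge containing both $u$ and $v$. Thus $C_v\subseteq C_u$, and by symmetry $C_v=C_u$. The distinct sets $C_v$ therefore partition $V(G)$, and $G$ is a disjoint union of complete $r$-graphs of order $m$ or $m+1$. Conversely, for such a union both ends of~\eqref{eq:caro-wei} equal $p$ times the number of components.

The function $\ell_m$ is strictly decreasing and takes the value $p/m$ at $\binom{m-1}{r-1}$. Hence~\eqref{eq:caro-wei} gives the bound in Theorem~\ref{thm:degree}. At equality, the average degree is exactly $\binom{m-1}{r-1}$ and all components have order $m$ or $m+1$, so they all have order $m$. This proves Theorem~\ref{thm:degree}.

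For Theorem~\ref{thm:main}, take $m=\lfloor n/k\rfloor$. The components of $G_r(n,k)$ have order $m$ or $m+1$, so $n\,\ell_m(r\,g_r(n,k)/n)=kp$. If $G$ has the $(kp+1,p+1)$-property, then $\alpha_p(G)\le kp$, and~\eqref{eq:caro-wei} implies $e(G)\ge g_r(n,k)$. If $e(G)=g_r(n,k)$, equality holds throughout~\eqref{eq:caro-wei}. Then $G$ has exactly $k$ components, all complete and of order $m$ or $m+1$. Thus $G\cong G_r(n,k)$.
\end{proof}

\begin{remark}
We have not optimized $C$, and our theorem does not include the case $r=p=3$ treated in~\cite{Fang} for $k=2$. In fact, Lemma~\ref{lem:engine} is false in that case. If $L$ consists of two disjoint copies of $K_j$ and $j\to\infty$, then $f(L)\sim33/(16j)$, whereas $\ell(e(L))\sim3/(\sqrt2\,j)$. We do not know whether $p_0(3,k)\le3$ for every $k$.
\end{remark}

\section{A construction for smaller cliques}\label{sec:construction}

The construction is a random covering, of a kind familiar from the study of Tur\'an systems~\cite{Sidorenko}. We use many cliques instead of two and make each of them slightly smaller.

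\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We begin with $k=2$. Put
\[
 a=r^2,\qquad\gamma=\frac r{12p}\le\frac18,\qquad\beta=\frac{1-\gamma}2.
\]
Let $S$ be a random subset of $[a]=\{1,\dots,a\}$ containing each element independently with probability $\beta$. Fix a sequence of $2p+1$ elements of $[a]$, with repetitions allowed. Let $\mathcal E$ be the event that at least $p+1$ of its terms belong to $S$.

This event depends on at most $2p+1$ coordinates. On these coordinates, let $\nu$ be the distribution of $S$ and let $\nu_0$ be the uniform distribution. Complementation shows that $\nu_0(\mathcal E)=1/2$. By the Cauchy--Schwarz inequality,
\[
 \frac14=\nu_0(\mathcal E)^2\le\nu(\mathcal E)\sum_\omega\frac{\nu_0(\omega)^2}{\nu(\omega)}
 \le\nu(\mathcal E)(1-\gamma^2)^{-(2p+1)}\le\nu(\mathcal E)e^{6p\gamma^2}.
\]
Thus $\Pr(\mathcal E)\ge\kappa$, where $\kappa=\frac14e^{-6p\gamma^2}$.

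Take $J=\lceil7p\log r/\kappa\rceil\le35p\,e^{6p\gamma^2}\log r$ independent copies $S_1,\dots,S_J$ of $S$. The probability that some sequence of length $2p+1$ has at most $p$ terms in every $S_i$ is at most
\[
 a^{2p+1}e^{-\kappa J}\le r^{2-3p}<\tfrac12.
\]
Next, $\EE(|S|/a)^r$ is the probability that $r$ independent uniform elements of $[a]$ all lie in $S$. Reveal these elements one at a time. Given that the earlier ones lie in $S$, the next one does so with probability at most $\beta+r/a$. Hence
\[
 \EE(|S|/a)^r\le(\beta+1/r)^r\le2^{-r}e^{2-\gamma r}.
\]
By Markov's inequality, we may fix $S_1,\dots,S_J$ so that every sequence of length $2p+1$ has at least $p+1$ terms in some $S_i$, and
\[
 \sum_{i=1}^J(|S_i|/a)^r\le2^{1-r}Je^{2-\gamma r}\le2^{1-r}\cdot260\,p\log r\cdot e^{-r^2/(24p)}.
\]
Since $p\le r^2/(100\log r)$, the right-hand side is at most $2^{1-r}\cdot2.6\,r^{-2}<2^{1-r}$.

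Partition an $n$-set into classes $V_1,\dots,V_a$ of nearly equal size. For each $i$, place a complete $r$-graph on $\bigcup_{j\in S_i}V_j$. The union of these $r$-graphs has the $(2p+1,p+1)$-property, and its edge density is at most $\sum_i(|S_i|/a)^r+o(1)$. Therefore $t_r(2p+1,p+1)<2^{1-r}$.

For $k\ge3$, take such an $r$-graph on about $2n/k$ vertices and add $k-2$ disjoint complete $r$-graphs, each on about $n/k$ vertices. Any $kp+1$ vertices include either $2p+1$ vertices of the first part or $p+1$ vertices of one of the others. Hence
\[
 t_r(kp+1,p+1)<\left(\frac2k\right)^r2^{1-r}+\frac{k-2}{k^r}=k^{1-r}.\qedhere
\]
\end{proof}

\section*{Declaration of AI use}

This paper, including its proofs, was produced by an AI system.

{\small
\begin{thebibliography}{99}

\bibitem{AlonKahnSeymour} N. Alon, J. Kahn and P. D. Seymour, \emph{Large induced degenerate subgraphs}, Graphs Combin. \textbf{3} (1987), 203--211.

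\bibitem{AlonSpencer} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BoucheronLugosiMassart} S. Boucheron, G. Lugosi and P. Massart, \emph{A sharp concentration inequality with applications}, Random Structures Algorithms \textbf{16} (2000), 277--292.

\bibitem{deCaen} D. de Caen, \emph{Extension of a theorem of Moon and Moser on complete subgraphs}, Ars Combin. \textbf{16} (1983), 5--10.

\bibitem{Caro} Y. Caro, \emph{New results on the independence number}, Technical Report, Tel Aviv University, 1979.

\bibitem{CaroTuza} Y. Caro and Zs. Tuza, \emph{Improved lower bounds on $k$-independence}, J. Graph Theory \textbf{15} (1991), 99--107.

\bibitem{Fang} C. Fang, \emph{On the exact Tur\'an number of $F^-_{4,3}$}, arXiv:2609.29903 (2026).

\bibitem{FangGaoMaSong} C. Fang, G. Gao, J. Ma and G. Song, \emph{On local Tur\'an density problems of hypergraphs}, arXiv preprint (2023).

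\bibitem{Frankl} P. Frankl, \emph{Asymptotic solution of a locally-Tur\'an problem}, Studia Sci. Math. Hungar. \textbf{19} (1984), 253--257.

\bibitem{FranklHuangRodl} P. Frankl, H. Huang and V. R\"odl, \emph{On local Tur\'an problems}, J. Combin. Theory Ser. A \textbf{177} (2021), Paper No.~105329.

\bibitem{Harris} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Kuhn} M. K\"uhn, \emph{On hypergraphs with cliques of size $p+1$ among any $kp+1$ vertices}, arXiv:2612.17212 (2026).

\bibitem{MubayiRodl} D. Mubayi and V. R\"odl, \emph{On the Tur\'an number of triple systems}, J. Combin. Theory Ser. A \textbf{100} (2002), 136--152.

\bibitem{Sidorenko} A. Sidorenko, \emph{What we know and what we do not know about Tur\'an numbers}, Graphs Combin. \textbf{11} (1995), 179--199.

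\bibitem{Turan} P. Tur\'an, \emph{On an extremal problem in graph theory} (in Hungarian), Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\bibitem{Wei} V. K. Wei, \emph{A lower bound on the stability number of a simple graph}, Bell Laboratories Technical Memorandum 81-11217-9, 1981.

\end{thebibliography}
}
\end{document}
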